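\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}

\title[Jeltsch's Conjecture]
{A Proof of Jeltsch's Conjecture on Brown's Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{65L20, 30C15, 26C10}

\keywords{Brown methods, zero stability, stiff stability, polynomial
zeros, Pick functions}

\begin{document}

\begin{abstract}
Brown's $(K,L)$ methods extend the backward differentiation formulae to
$K$ steps and $L$ derivatives. A conjecture of Jeltsch
[Numer. Math. 32 (1979), 167--181] asserts that zero-stability alone
forces such a method to be stiffly stable. Partial results, the latest
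due to Castillo, reach step numbers that grow linearly with $L$. We
prove the conjecture for all $K$ and $L$. For large $L$ we also
determine the maximal zero-stable step number to within one step; it
equals $L(\log_2L+\log_2\log_2L-1+o(1))$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Brown's $(K,L)$ method~\cite{Brown77} is the implicit $K$-step formula
of highest order that uses $L$ derivatives of the solution at the new
grid point and none elsewhere. For $L=1$ it is a backward
differentiation formula. Put
$$
b_m:=\binom Km m^{-L},
\quad
\sum_{j\geq0}h_jx^j:=\prod_{m=1}^K\Bigl(1-\frac xm\Bigr)^{-1},
$$
so that $h_j=\sum_{m=1}^K(-1)^{m-1}\binom Km m^{-j}$ for $j\geq0$, by
partial fractions. With the coefficients found by Jeltsch and
Kratz~\cite{JK78}, the method reads
$$
h_Ly_n+\sum_{m=1}^K(-1)^mb_my_{n-m}
=\sum_{j=1}^L\frac{(-1)^{j-1}}{j!}h_{L-j}(\Delta t)^jy_n^{(j)}.
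$$
For $y'=\lambda y$ and $\mu=\lambda\Delta t$, its characteristic
polynomial is $\rho(\zeta)-A(\mu)\zeta^K$, where
$$
\rho(\zeta):=h_L\zeta^K+\sum_{m=1}^K(-1)^mb_m\zeta^{K-m},
\quad
A(\mu):=\sum_{j=1}^L\frac{(-1)^{j-1}}{j!}h_{L-j}\mu^j.
$$
Note that $\rho(1)=0$ and $\rho'(1)=h_{L-1}>0$.

Let $\mathbb D$ be the open unit disc, and let $\mathcal A$ be the set
of $\mu$ for which the characteristic polynomial has $K$ zeros in
$\mathbb D$. The method is \emph{zero-stable} if the zeros of $\rho$
lie in $\overline{\mathbb D}$ and those on the unit circle are simple.
It is \emph{strongly stable} if all of them, except $1$, lie in
$\mathbb D$. It is \emph{$A_0$-stable} if $\mathcal A$ contains
$(-\infty,0)$, and \emph{$A(0)$-stable} if $\mathcal A$ contains a
sector about this half-line. It is \emph{stiffly stable} if it is
zero-stable and, for some $D,a,c>0$,
$$
\{\Re\mu<-D\}\cup\{-D\leq\Re\mu\leq-a,\ |\Im\mu|<c\}\subset\mathcal A,
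$$
while the zero issuing from $1$ dominates the others for $|\Re\mu|<a$,
$|\Im\mu|<c$. Jeltsch~\cite{J79} asked for a proof that, among Brown's
methods, the first of these properties implies the last.

For $L=1$ the answer is classical. The zero-stable formulae are those
with $K\leq6$~\cite{Cryer72}, and these six are strongly stable and
$A(0)$-stable~\cite[Section~V.2]{HW}. Jeltsch and Kratz~\cite{JK78}
proved zero-stability for $K\leq2(L+1)$, proved instability for fixed
$L$ and large $K$, and decided zero-stability for all $K\leq18$. An
approach through order stars is given in~\cite{BMCM11}.

Meneguette~\cite{M87} treated $A_0$-stability as a question about
increasing the leading coefficient of $\rho$, and later posed that
question for general polynomials with monotone
coefficients~\cite{M94}. Botta et al.~\cite{BMCM12} answered it under a
ratio condition. Castillo~\cite{C26} recently answered it in full, and
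deduced Jeltsch's conjecture for
$$
L\geq10,
\quad
K\leq K_L:=\min_{1\leq j\leq L}\Bigl\{\frac{(j+1)^{L+1}}{j^L}+j\Bigr\}.
$$
Here $K_L/L\to3.59\ldots$, and $K\leq K_L$ is the range in which the
sequence $(b_m)$ is monotone. Theorem~\ref{thm:barrier} below shows
that, as $L\to\infty$, this range contains a vanishing proportion of the
zero-stable methods.

\begin{theorem}\label{thm:main}
For all positive integers $K$ and $L$, a zero-stable Brown $(K,L)$
method is strongly stable, $A(0)$-stable and stiffly stable. If
$L\geq2$ and the method is not zero-stable, then $\rho$ has a zero
outside $\overline{\mathbb D}$, and the method is not even
$A_0$-stable.
\end{theorem}

\begin{theorem}\label{thm:barrier}
\textup{(a)} For $L\leq4$, the Brown $(K,L)$ method is zero-stable if
and only if $K\leq4L+2$. For $L\geq5$, it is zero-stable if $K\leq4L$,
and it is not zero-stable if $K>L^2+8$.

\textup{(b)} Let $M_L$ be the largest $K$ such that
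$\sum_{m=1}^K\binom Km m^{-L}\leq\frac52K$. For all sufficiently large
$L$, the method is zero-stable if $K\leq M_L$, and it is not zero-stable
if $K\geq M_L+2$. Moreover,
$$
M_L=L\bigl(\log_2L+\log_2\log_2L-1+o(1)\bigr).
$$
\end{theorem}

We split the root-locus curve into a polynomial part and an $L$-fold
integral of $(1-e^{-s})^K$. Two families of Pick functions show that
this integral traces an expanding spiral, and control its pitch. As
in~\cite{C26}, the decisive point is that certain crossings are
transversal and all have the same direction; here this is combined with
a winding argument. Parasitic zeros on the unit circle are excluded by
arithmetic. Small values of $K$ and $L$ call for a few evaluations of
explicit sums, with at most twenty terms, whose results are displayed.

\section{Proof of the main result}\label{sec:proof}

Unless stated otherwise, $L\geq2$. We set $h_j:=0$ for $j<0$ and
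$g_j:=h_j-h_{j-1}$, so that
$$
g(x):=\sum_{j\geq0}g_jx^j=\prod_{m=2}^K\Bigl(1-\frac xm\Bigr)^{-1},
\quad g(1)=K.
$$
In particular, $h_j$ is non-decreasing in $j$, and $h_j\geq h_1^j/j!$
and $g_j\geq g_1^j/j!$ for $j\geq0$. For $0<\theta\leq\pi$ we write
$$
\phi:=\pi-\theta,
\quad
z:=1-e^{-i\theta}=1+e^{i\phi},
\quad
\sigma:=\sin\frac\phi2,
\quad
N:=K+L.
$$
A dot denotes $d/d\theta$. A single subscript on $P$, $A$, $B$ or
$\beta$ records the value of $L$, and a double subscript records
$(K,L)$. Tabulated numbers are rounded to the last digit shown, unless
they are given as bounds.

\subsubsection*{Root-locus formulation}
Let $P(s):=e^{-Ks}\rho(e^s)$, so that
$$
P(i\theta)=h_L+\sum_{m=1}^Kb_me^{im\phi}.
$$
We call $\theta\in(0,\pi]$ a \emph{crossing} if
$P(i\theta)\in(-\infty,0]$. We shall prove the following alternative:
\begin{equation}\label{eq:alt}
\text{either there is no crossing, or $\rho$ has a zero outside
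$\overline{\mathbb D}$.}
\end{equation}

Let us first see why this suffices. Suppose that there is no crossing.
For $t>0$, the polynomial $\rho(\zeta)+t\zeta^K$ has degree $K$ and no
zero on the unit circle. Its zeros tend to $0$ as $t\to\infty$, so they
lie in $\mathbb D$ for every $t>0$. Those of $\rho$ then lie in
$\overline{\mathbb D}$, and only the simple zero $1$ is on the circle.
Since $A(\mu)<0$ for $\mu<0$, the method is strongly stable and
$A_0$-stable. The set $\mathcal A$ is open, and it contains a
neighbourhood of infinity because $A(\mu)\to\infty$. For small $\mu$,
the zero issuing from $1$ is $1+\mu+O(\mu^2)$ and dominates the others.
Stiff stability and $A(0)$-stability follow by compactness. The last
argument also covers the six stable formulae with $L=1$. Finally, a zero
of $\rho$ outside $\overline{\mathbb D}$ stays there for small $\mu<0$.
Thus \eqref{eq:alt} implies Theorem~\ref{thm:main}.

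\subsubsection*{Splitting the locus}
Put $B:=P-A$. Allowing any $L\geq0$ in the definitions, we have
$P_0=(1-e^{-s})^K$, $A_0=0$, and, for $j\geq1$,
$$
P_j'=h_{j-1}-P_{j-1},
\quad
A_j'=h_{j-1}-A_{j-1},
\quad
P_j(0)=A_j(0)=0.
$$
Consequently,
\begin{equation}\label{eq:B}
B_0(s)=(1-e^{-s})^K,
\quad
B_j(s)=-\int_0^sB_{j-1}(u)\,du.
\end{equation}
When no argument is shown, $P$, $A$ and $B$ are evaluated at $i\theta$.
We write $A=U+iW$ and $R:=B/A$.

Four lemmas are needed. They are proved in
Sections~\ref{sec:arith}--\ref{sec:small}.

\begin{lemma}\label{lem:arith}
If $K\geq11$, the only zero of $\rho$ on the unit circle is $1$.
\end{lemma}

\begin{lemma}\label{lem:spiral}
Let $L\geq1$. Then $B\neq0$ for $0<\theta\leq\pi$, and $B$ has a
continuous argument of the form
$$
\beta=\frac{K\phi}2-\sum_{j=1}^L\gamma_j,
\quad
0\leq\gamma_1\leq\cdots\leq\gamma_L<\frac\pi2.
$$
Write $\dot B/B=p-iq$. For $0<\theta<\pi$, the following hold.
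\begin{enumerate}
\item[(a)] $q>0$ and $\tan\gamma_L=p/q$.
\item[(b)] $p\geq\frac N2\cot\frac\theta2$ and
$q\geq\frac12(K-L/\sin\theta)$.
\item[(c)] $|B|\geq|z|^N/\prod_{j=1}^L(K+j/\sigma)$. If $K>L$ and
$\sigma\geq1/3$, then $|B|\leq|z|^N/\prod_{j=1}^L(K-j)$.
\item[(d)] If $L<K\sigma$, then
$$
\Bigl|\frac{B_{K,L}}{B_{K-1,L}}\Bigr|\geq\frac{|z|}{1+L/(K\sigma)},
\quad
\beta_{K,L}-\beta_{K-1,L}\geq\frac\phi2.
$$
\item[(e)] If $L\geq5$, $K>4L$ and $3\pi/4\leq\theta\leq\pi-\pi/K$,
then $p\leq q$ and $q\geq2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:A}
Let $K\geq2$ and $0<\theta\leq\pi$.
\begin{enumerate}
\item[(a)] $U\geq h_{L-2}(\theta^2/2-\theta^4/24)>0$, and $U/\theta^2$
and $W/\theta$ are non-increasing in $\theta$. If $\theta<\sqrt6$, then
$W>0$, and $U$ and $W$ are non-decreasing in $K$.
\item[(b)] $2U+\dot W>0$.
\item[(c)] $|A(3\pi i/4)|\leq3.65K$.
\item[(d)] If $L\geq5$, $K\leq L^2+8$ and $\theta\geq3\pi/4$, then
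$U>W$ and $2(U-W)+\dot W>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:small}
There is no crossing if $L\leq4$ and $K\leq4L+2$, or if $L\geq5$ and
$K\leq4L$. If $L\geq5$ and $K=4L+1$, then $|R(3\pi i/4)|<1$.
\end{lemma}

Since $U>0$, we may put $\alpha:=\Arg A\in(-\pi/2,\pi/2)$. At a crossing
we have $B=-A-t$ with $t\geq0$, and therefore
\begin{equation}\label{eq:crossR}
|R|\geq1\quad\text{at every crossing.}
\end{equation}

\subsubsection*{Growth of the quotient}
By Lemma~\ref{lem:A}(a), $\dot U\leq2U/\theta$ and
$\dot W\leq W/\theta$. Hence the derivative of $\log|A|$ is at most
$2/\theta$ where $W\geq0$. Where $W<0$, Lemma~\ref{lem:A}(b) gives
$W\dot W\leq2U|W|\leq|A|^2$, and the derivative is at most
$2/\theta+1$. By Lemma~\ref{lem:spiral}(b), $\log|R|-\Phi$ is thus
non-decreasing on $(0,\pi]$, where
$$
\Phi(\theta):=N\log\sin\frac\theta2-2\log\theta-\theta.
$$
The function $\Phi$ is strictly concave, and $R\to0$ as $\theta\to0$. If
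$\Phi(\pi)\geq\Phi(\theta_1)$ for some $\theta_1<\pi$, it follows that
\begin{equation}\label{eq:mono}
|R|\text{ increases strictly on }(0,\theta_1],
\quad
|R|\geq|R(i\theta_1)|\text{ on }[\theta_1,\pi].
\end{equation}
The condition is
$\sin^N(\theta_1/2)\leq(\theta_1/\pi)^2e^{\theta_1-\pi}$. It holds for
$\theta_1=2\pi/3$, $3\pi/4$, $4\pi/5$ when $N\geq13$, $18$, $23$,
respectively. At these values of $N$ it reads $0.154<0.156$,
$0.240<0.256$ and $0.315<0.341$.

\subsubsection*{A criterion for instability}
Suppose that $K\geq11$ and that all the zeros of $\rho$ lie in
$\overline{\mathbb D}$. By Lemma~\ref{lem:arith},
$P=h_Lz\prod_k(1-\zeta_ke^{-i\theta})$, where the $\zeta_k$ lie in
$\mathbb D$ and are symmetric about the real axis. Let $\arg P$ be the
continuous argument that tends to $\pi/2$ as $\theta\to0$. Then
\begin{equation}\label{eq:wind}
\arg P(i\pi)=0.
\end{equation}

\emph{Let $K\geq11$, let $|R|$ increase strictly on $(0,\theta_1]$, and
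let $|R|\geq1$ on $[\theta_1,\pi]$. Suppose that
\begin{equation}\label{eq:crit}
\beta-\alpha>\pi\text{ on }(0,\theta_1],
\quad\text{or}\quad
\beta(\theta_1)-\beta(\pi)\geq2\pi.
\end{equation}
Then $\rho$ has a zero outside $\overline{\mathbb D}$.}

Assume the contrary. Then $R\neq-1$ throughout, and \eqref{eq:wind}
holds. Let $\theta_*\leq\theta_1$ be the first point where $|R|=1$, and
write $\beta(\theta_*)-\alpha(\theta_*)=2\pi k+\chi$ with $k\in\mathbb Z$
and $|\chi|<\pi$. On $(0,\theta_*]$ we have $\arg P=\alpha+\Arg(1+R)$.
At $\theta_*$, this equals $\alpha+\chi/2=\beta-2\pi k-\chi/2$. Hence
$$
\arg P=\beta-2\pi k+\Arg(1+1/R)\quad\text{on }[\theta_*,\pi],
$$
and $\arg P(i\pi)<\beta(\pi)-2\pi k+\pi/2$. In the first case of
\eqref{eq:crit}, we use $k\geq1$ and $\beta(\pi)\leq0$. In the second,
$\beta$ is decreasing, so
$2\pi k>\beta(\theta_*)-3\pi/2\geq\beta(\pi)+\pi/2$. In both cases
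$\arg P(i\pi)<0$, contrary to \eqref{eq:wind}.

\subsubsection*{Two, three or four derivatives}
Let $2\leq L\leq4$. In view of Lemma~\ref{lem:small}, it is enough to
verify the criterion for every $K\geq4L+3$. For $K=4L+3$, direct
evaluation at the indicated $\theta_1$ gives
$$
\begin{array}{cc|cccc}
L&\theta_1&A&B&\alpha&\beta\\ \hline
2&2\pi/3&2.19+6.32i&-3.45-10.79i&70.9^\circ&252.3^\circ\\
3&3\pi/4&9.21+12.65i&-10.06-21.89i&53.9^\circ&245.3^\circ\\
4&4\pi/5&20.73+17.43i&-15.77-27.49i&40.1^\circ&240.2^\circ
\end{array}
$$
The branch of $\beta$ is fixed by $K\phi/2-2\pi<\beta\leq K\phi/2$. Thus
\begin{equation}\label{eq:cert}
|R|>1,\quad\beta-\alpha>\pi,\quad W\geq0\quad\text{at }\theta_1.
\end{equation}

We claim that \eqref{eq:cert} passes from $K-1$ to $K$ when
$K\geq4L+4$. In this range $g_1>\theta_1$. The difference $A_L-A_{L-1}$
is obtained from $A_L$ by replacing each $h_j$ with $g_j$. The bounds
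$h_j\geq g_j\geq g_1^j/j!$ therefore place both $A_{L-1}$ and
$A_L-A_{L-1}$ in the closed first quadrant at $\theta_1$. Hence
$W\geq0$ and $|A_{L-1}|\leq|A_L|$ there. The generating function of
$(h_j)$ gives $A_{K,L}-A_{K-1,L}=A_{K,L-1}/K$, so
$$
\Bigl|\frac{A_{K-1,L}}{A_{K,L}}-1\Bigr|\leq\frac1K\leq\frac1{12}.
$$
By Lemma~\ref{lem:spiral}(d), passing from $K-1$ to $K$ multiplies $|B|$
by at least $1.15$ and increases $\beta$ by at least $18^\circ$. Since
$1.15\cdot11/12>1$ and $\arcsin(1/12)<5^\circ$, the claim follows.

Now let $K\geq4L+3$. By Lemma~\ref{lem:A}(a), $W\geq0$ on
$(0,\theta_1]$. On $[1,\theta_1]$ we have $q>3$, by
Lemma~\ref{lem:spiral}(b), and
$$
\dot\alpha=\frac{U\dot W-W\dot U}{|A|^2}\geq-2-\frac1\theta\geq-3.
$$
So $\beta-\alpha$ decreases on $[1,\theta_1]$, and it exceeds $\pi$
there. On $(0,1]$ we have
$\beta\geq\beta(\theta_1)+3(\theta_1-1)>3\pi/2$. Together with
\eqref{eq:mono}, this verifies the criterion.

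\subsubsection*{Five or more derivatives: a large spiral}
By Lemma~\ref{lem:small}, it remains to consider $L\geq5$ and $K>4L$.
Then \eqref{eq:mono} holds with $\theta_1=3\pi/4$. Suppose first that
$|R(i\theta_1)|\geq1$. Lemma~\ref{lem:small} gives $K\geq4L+2$, and
Lemma~\ref{lem:spiral}(a) and~(e) give $\gamma_L(\theta_1)\leq\pi/4$.
Hence, on $(0,\theta_1]$,
$$
\beta\geq\beta(\theta_1)\geq\frac{K\pi}8-\frac{L\pi}4\geq\frac{3\pi}2.
$$
The criterion applies, and $\rho$ has a zero outside
$\overline{\mathbb D}$.

\subsubsection*{Five or more derivatives: transversal crossings}
Suppose finally that $|R(i\theta_1)|<1$. We first show that
\begin{equation}\label{eq:apriori}
K\leq L^2+8.
\end{equation}
At $\theta_1$ we have $\log|z|>0.6139$ and $1/\sigma<2.62$.
Lemmas~\ref{lem:spiral}(c) and~\ref{lem:A}(c) and the
arithmetic--geometric mean inequality give
$$
0.6139(K+L)-L\log\bigl(K+1.31(L+1)\bigr)-\log(3.65K)<0.
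$$
The left-hand side increases with $K$ for $K\geq4L$. At $K=L^2+9$ we
have $K+1.31(L+1)\leq(L+3/2)^2$, so it is at least
$$
0.6139(L^2+L+9)-2(L+1)\log(L+3/2)-1.3.
$$
This is positive at $L=5$ and increases with $L$, which proves
\eqref{eq:apriori}.

By \eqref{eq:crossR} and \eqref{eq:mono}, every crossing satisfies
$\theta>3\pi/4$. It also satisfies $\theta<\pi-\pi/K$, because
$P(i\pi)>0$ and $\Im P>0$ for $0<\phi\leq\pi/K$. At a crossing, write
$B=-A-t$ with $t\geq0$. Then
$$
\Im\dot P=\dot W+\Im\bigl((p-iq)B\bigr)=\dot W+q(U+t)-pW.
$$
We have $0<p\leq q$ and $q\geq2$, by Lemma~\ref{lem:spiral}. If $W<0$,
the last expression is at least $\dot W+2U$. If $W\geq0$, it is at least
$\dot W+q(U-W)\geq\dot W+2(U-W)$. In both cases it is positive, by
Lemma~\ref{lem:A}(b) and~(d).

Assume that all the zeros of $\rho$ lie in $\overline{\mathbb D}$. Then
$P\neq0$, by Lemma~\ref{lem:arith}, and each crossing is a transversal
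clockwise passage through the negative real axis. If there are $n$
crossings, then $\arg P(i\pi)=-2\pi n$, and \eqref{eq:wind} gives $n=0$.
This proves \eqref{eq:alt} and Theorem~\ref{thm:main}. Along the way we
have also proved Theorem~\ref{thm:barrier}(a). \qed

\section{Proof of Lemma~\ref{lem:arith}}\label{sec:arith}

\begin{proof}
We have $w^K\rho(1/w)=(1-w)Q(w)$, where
$$
Q(w):=\sum_{m=1}^K(-1)^{m-1}b_m(1+w+\cdots+w^{m-1}).
$$
Suppose that $Q(w_0)=0$ with $|w_0|=1$, and let $f$ be the minimal
polynomial of $w_0$ over $\mathbb Q$. Since $f(1/w_0)=f(\bar w_0)=0$,
the zero set of $f$ is invariant under $w\mapsto1/w$.

Let $\ell$ be a prime with $K/2<\ell\leq K$. It divides neither
$\binom K\ell$ nor any $m\leq K$ other than $\ell$. Hence
$$
\ell^LQ=cC+\ell^LQ_1,
\quad
C(w):=1+w+\cdots+w^{\ell-1},
$$
with $c$ a unit of $\mathbb Z_\ell$ and $Q_1\in\mathbb Z_\ell[w]$. Let
$v$ be the valuation of $\overline{\mathbb Q}_\ell$ with $v(\ell)=1$.
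The last identity shows that no zero of $Q$ has positive valuation. By
inversion, every zero of $f$ has valuation $0$. Thus $f$ belongs to
$\mathbb Z_\ell[w]$ and divides $\ell^LQ$ in that ring. Reduction modulo
$\ell$ gives $\deg f\leq\ell-1$.

A zero $w$ of $f$ also satisfies $v(C(w))\geq L\geq2$. Now
$C(w)=\prod_\xi(w-\xi)$, where $\xi$ runs through the primitive $\ell$th
roots of unity, and $v(1-\xi)=1/(\ell-1)$. If $v(w-1)$ were different
from $1/(\ell-1)$, each factor would have valuation at most
$1/(\ell-1)$, giving $v(C(w))\leq1$. So $v(w-1)=1/(\ell-1)$, which forces
$\deg f\geq\ell-1$.

We have shown that $\deg f=\ell-1$ for every prime $\ell\in(K/2,K]$.
This is impossible, since Ramanujan~\cite{R19} proved that there are at
least two such primes when $K\geq11$.
\end{proof}

\section{Proof of Lemma~\ref{lem:spiral}}\label{sec:spiral}

The averaging along level curves used below is the device behind the
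lemma of Sakaguchi and Libera on starlike functions~\cite{Libera65}. The
representations it leads to are of the kind studied for universally
starlike and universally convex functions~\cite{RSS09,BRS18}.

\begin{proof}
Put $I_j:=(-1)^jB_j$ and $\eta_j:=I_j/I_j'$. Then
$\eta_0=(e^s-1)/K$, and, for $j\geq1$,
$$
I_j'=I_{j-1},
\quad
\eta_j'=1-\frac{\eta_j}{\eta_{j-1}}.
$$
Neither $I_j$ nor $I_j'$ vanishes on $\mathbb R\setminus\{0\}$, and
$\eta_j=s/(K+j)+O(s^2)$ at the origin.

\subsubsection*{Two Pick properties}
We claim that, in the strip $0<\Im s<\pi$, the function $\eta_j$ is
holomorphic and
\begin{equation}\label{eq:pick}
\Im\eta_j>0,
\quad
\Im\eta_j'>0,
\quad
\arg\eta_j<\arg\eta_{j-1}\quad(j\geq1),
\end{equation}
with arguments taken in $(0,\pi)$. For $j=0$ this is clear. Assume it
for $j-1$; in particular, $I_{j-1}$ has no zero in the strip. Fix $s_0$
in the strip and solve
$$
\frac{ds}{dt}=-\eta_{j-1}(s),\quad s(0)=s_0.
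$$
Along the solution, $I_{j-1}(s(t))=e^{-t}I_{j-1}(s_0)$ and $\Im s(t)$
decreases. The real axis is invariant, so it is not reached in finite
time.

The solution exists for all $t\geq0$ and tends to $0$. For $j=1$, this
follows from $1-e^{-s(t)}=e^{-t/K}(1-e^{-s_0})$. For $j\geq2$, the
formula $B_{j-1}=P_{j-1}-A_{j-1}$ shows that $|I_{j-1}|\to\infty$ at
both ends of the strip. The solution is therefore bounded, and its only
possible limit point is the zero $s=0$ of $I_{j-1}$.

Integrating $I_j'=I_{j-1}$ along the solution, and dividing by
$I_{j-1}(s_0)$, we obtain
$$
\eta_j(s_0)=\int_0^\infty e^{-t}\eta_{j-1}(s(t))\,dt.
$$
Moreover, the derivative of $\arg\eta_{j-1}(s(t))$ is
$-\Im\eta_{j-1}'(s(t))<0$. It follows that
$0<\arg\eta_j(s_0)<\arg\eta_{j-1}(s_0)$. Hence
$\Im\eta_j'=-\Im(\eta_j/\eta_{j-1})>0$ at $s_0$, and the claim is
proved.

\subsubsection*{The argument of the spiral}
The derivative of $\Re\eta_j(i\theta)$ is $-\Im\eta_j'(i\theta)<0$, and
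$\eta_j(0)=0$. So $\eta_j(i\theta)$ lies in the second quadrant. The
derivative of $\log|I_j(i\theta)|$ is $\Re(i/\eta_j)>0$, so
$I_j(i\pi)\neq0$ as well. Put $\gamma_j:=\pi-\arg\eta_j(i\theta)$. Since
$B_0=z^K$ and $B_j/B_{j-1}=-\eta_j$, we obtain the formula for $\beta$,
and \eqref{eq:pick} orders the $\gamma_j$. Writing
$\eta_L(i\theta)=-X+iY$, we have
\begin{equation}\label{eq:pq}
p=\frac Y{X^2+Y^2},
\quad
q=\frac X{X^2+Y^2}.
\end{equation}
This gives (a).

\subsubsection*{The first representation}
We use the following standard fact~\cite[Theorem~6.2]{SSV}. Let $f$ be
holomorphic in $\mathbb C\setminus(-\infty,0]$ and real on $(0,\infty)$,
with $\Im f\geq0$ in the upper half-plane. If $f(0+)=0$ and $f(+\infty)$
is finite, then
\begin{equation}\label{eq:cbf}
f(\zeta)=\int_{(0,\infty)}\frac{y\zeta}{1+y\zeta}\,d\lambda(y)
\end{equation}
for a positive measure $\lambda$ of mass $f(+\infty)$.

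Regard $\kappa_j:=1/\eta_j$ as a function of $\zeta=e^s$. Then
$-\kappa_j$ maps the upper half-plane into itself. On $(0,\infty)$, the
only singularity of $\kappa_j$ is a pole at $1$ with residue $K+j$.
Also, $\kappa_j(0+)=-K$ and $\kappa_j(+\infty)=0$. Removing the pole
removes an atom from the Nevanlinna measure of $-\kappa_j$, so
\eqref{eq:cbf} applies to $j-\kappa_j+(K+j)/(\zeta-1)$. Thus, for a
positive measure $\lambda_j$ of mass $j$,
$$
\kappa_j=\frac{K+j}{\zeta-1}+\int\frac{d\lambda_j(y)}{1+y\zeta}.
$$
For $\zeta=e^{i\theta}$ we have $\kappa_L=-q-ip$, and
$$
\frac1{\zeta-1}=-\frac12-\frac i2\cot\frac\theta2,
\quad
\Im\frac1{1+y\zeta}\leq0,
\quad
\Re\frac1{1+y\zeta}\leq\frac12+\frac1{2\sin\theta}.
$$
This gives (b). Next,
$$
(\zeta-1)\kappa_j=K+\int\omega\,d\lambda_j,
\quad
\omega:=\frac{(1+y)\zeta}{1+y\zeta}.
$$
The point $1/\omega$ lies on the chord from $\bar\zeta$ to $1$. Hence
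$\omega$ lies on the circle with centre $e^{i\theta/2}/(2\sigma)$ and
radius $1/(2\sigma)$. In particular, $|\omega|\leq1/\sigma$, and
$\Re\omega\geq-1$ if $\sigma\geq1/3$. Since
$|B|=|z|^K/\prod_{j=1}^L|\kappa_j|$, we obtain (c).

The identity $B_{K-1,L}=B_{K,L}+B_{K,L}'/K$ holds for $L=0$, and hence
for all $L$ by \eqref{eq:B}. Therefore
$$
z\,\frac{B_{K-1,L}}{B_{K,L}}
=1+\frac1K\int\frac{1+y}{1+y\zeta}\,d\lambda_L(y).
$$
The integrand lies in the closed lower half-plane and has modulus at
most $1/\sigma$. If $L<K\sigma$ at some $\theta$, the right-hand side
stays in the right half-plane on $(0,\theta]$. Its principal argument is
then $\phi/2+\beta_{K-1,L}-\beta_{K,L}$, since both quantities tend to
$0$ with $\theta$. This gives (d).

\subsubsection*{The second representation}
Let $L\geq5$ and $K>4L$. By \eqref{eq:pick}, we may apply \eqref{eq:cbf}
to $K\eta_L'$, whose limits at $\zeta=0$ and $\zeta=+\infty$ are $0$ and
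$K/L$. Integration from $s=-\infty$, where $K\eta_L=-1$, gives
\begin{equation}\label{eq:tau}
1+K\eta_L=\int\log(1+y\zeta)\,d\tau(y)
\end{equation}
for a positive measure $\tau$ on $(0,\infty)$. As $\zeta\to0+$,
$$
B_L=(-1)^K\zeta^{-K}\bigl(b_K-b_{K-1}\zeta+b_{K-2}\zeta^2+o(\zeta^2)\bigr),
$$
and this expansion may be differentiated with respect to $s$. Comparing
the first two orders in \eqref{eq:tau}, by monotone convergence, we find
$$
\begin{aligned}
m_1&:=\int y\,d\tau=\Bigl(\frac K{K-1}\Bigr)^L,
\\[5pt]
m_2&:=\int y^2\,d\tau
=2(K-1)m_1^2\Bigl[\Bigl(1+\frac1{K(K-2)}\Bigr)^L-1\Bigr].
\end{aligned}
$$
Since $K-1\geq4L\geq20$ and $(1+x)^L-1\leq Lx/(1-Lx)$ for $0\leq Lx<1$,
$$
m_1\leq e^{1/4}<1.285,
\quad
m_2\leq e^{1/2}\,\frac{2L(K-1)}{(K-1)^2-L-1}<0.84.
$$

Let $3\pi/4\leq\theta<\pi$. By \eqref{eq:tau},
$$
K(Y-X)=\int\Psi\,d\tau-1,
\quad
\Psi(y,\theta):=\log|1+ye^{i\theta}|+\Arg(1+ye^{i\theta}).
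$$
We claim that $\Psi\leq1.19y^2$. The derivative $\partial_\theta\Psi$ has
the sign of $y+\cos\theta-\sin\theta$, which increases with $\theta$. It
is therefore enough to consider the two endpoints. At $\theta=3\pi/4$,
we have $\partial_y\Psi=y/|1+ye^{i\theta}|^2\leq2y$, so $\Psi\leq y^2$.
As $\theta\to\pi$, the limit of $\Psi$ is negative if $y\leq1$. If
$y>1$, it is
$$
\pi+\log(y-1)\leq\pi+3(y-1)-1-\log3<3y-1.95<1.19y^2.
$$
This proves the claim. Since $1.19\cdot0.84<1$, we conclude that $Y<X$,
that is, $p<q$.

If also $\phi\geq\pi/K$, then $|1+ye^{i\theta}|\geq\max\{1-y,1/K\}$. By
convexity, $-\log|1+ye^{i\theta}|\leq y\log K/(1-1/K)$. As $K\geq21$,
the real part of \eqref{eq:tau} gives
$$
KX\leq1+1.35\log K\leq K/4.
$$
By \eqref{eq:pq}, $q\geq1/(2X)\geq2$, and (e) follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:A}}\label{sec:A}

\begin{proof}
We have
$$
U=h_{L-2}\frac{\theta^2}{2!}-h_{L-4}\frac{\theta^4}{4!}+\cdots,
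\quad
W=h_{L-1}\theta-h_{L-3}\frac{\theta^3}{3!}+\cdots.
$$
Summation by parts also gives
\begin{equation}\label{eq:mix}
A=\sum_{n=1}^Lg_{L-n}e_n,
\quad
e_n=C_n+iS_n:=-\sum_{k=1}^n\frac{(-i\theta)^k}{k!}.
\end{equation}
Since $(h_j)$ is non-decreasing and $\pi^2<10$, the series for $U$, and
those for the derivatives of $U/\theta^2$ and $W/\theta$, alternate with
terms of non-increasing modulus. For $\theta<\sqrt6$, the same is true
of $W$, $C_n$ and $S_n$. As each $g_j$ is non-decreasing in $K$, this
proves~(a). At $\theta=3\pi/4$, we have $|e_1|<|e_2|<3.65$ and
$|e_n|\leq|z|+\theta^4/24<3.65$ for $n\geq3$. Since $g(1)=K$, this
proves~(c).

For $n\geq7$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|C_n-1+\cos\theta|<\tfrac14,
\quad
|S_n-\sin\theta|<\tfrac1{10},
\quad
|\dot S_n-\cos\theta|<\tfrac14.
\end{equation}
We shall also use $\dot S_5=\dot S_6=1-C_5$ and $C_6\geq C_5>0$. These
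facts show that $2C_n+\dot S_n>0$ for $n\geq5$. For $n=1,2,3,4$, this
quantity equals $1$, $1+\theta^2$, $1+\theta^2/2$ and
$1+\theta^2/2-\theta^4/12$. The series $(1-x/2)g(x)$ has non-negative
coefficients, so $g_{L-3}\geq g_{L-4}/2$. The terms $n=3,4$ of
\eqref{eq:mix} therefore contribute at least
$$
g_{L-4}\Bigl(\frac32+\frac{3\theta^2}4-\frac{\theta^4}{12}\Bigr)\geq0
$$
to $2U+\dot W$. This proves~(b).

For (d), let $0\leq\varepsilon\leq1/2$ and
$T_n:=C_n-S_n+\varepsilon\dot S_n$. It is enough to prove that
$\sum_ng_{L-n}T_n>0$ on $[3\pi/4,\pi]$. There $T_1<0<T_2$, and
$$
T_3\geq T_4\geq\Bigl(\frac12-\theta+\frac{\theta^2}4\Bigr)
+\frac{\theta^3(4-\theta)}{24}\geq-0.5+0.89>0.
$$
The function $(C_5-S_5)/\theta$ is concave on this interval and exceeds
$0.11$ at both ends. Hence $C_5-S_5>1/4$. Since $C_5\leq3/2$, we obtain
$T_6\geq T_5>0$. For $n\geq7$, \eqref{eq:taylor} and
$\cos\theta+\sin\theta\leq0$ give $T_n>1-0.35-0.625>0$.

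To control the weight of $T_1$, observe that
$$
\Bigl(1-\frac x2\Bigr)g'(x)
=g(x)\sum_{m=2}^K\Bigl(\frac1m-\frac{(m-2)x}{2m(m-x)}\Bigr).
$$
Comparing coefficients gives $jg_j\leq(g_1+(j-1)/2)g_{j-1}$. For
$K\leq L^2+8$, we have $g_1=\sum_{m=2}^K1/m\leq3.09+(L-5)/2$. Taking
$j=L-1$, $L-2$, $L-3$, we obtain
$$
g_{L-1}\leq1.15\,g_{L-2},
\quad
g_{L-3}\geq0.73\,g_{L-2},
\quad
g_{L-4}\geq0.4\,g_{L-2}.
$$
It remains to show that $1.15T_1+T_2+0.73T_3+0.4T_4$ is positive. This
polynomial is
$$
-3.28\theta+1.065\theta^2+\frac{1.13}6\theta^3-\frac{\theta^4}{60}
+\varepsilon(3.28-0.565\theta^2).
$$
It exceeds $0.13$ at $3\pi/4$. Its derivative on $[3\pi/4,\pi]$ is at
least $-3.28+1.565\theta>0$. This proves~(d).
\end{proof}

\section{Proof of Lemma~\ref{lem:small}}\label{sec:small}

\begin{proof}
Since $P(i\pi)>0$, we may assume that $\phi>0$. The sequence $(mb_m)$ is
non-increasing when $K\leq m+m(1+1/m)^L$ for all $m\geq1$. Now
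$$
m+m\Bigl(1+\frac1m\Bigr)^L\geq L+2m+\frac{L(L-1)}{2m}
\geq L+2\sqrt{L(L-1)}\geq3L-2.
$$
If $K\leq3L-2$, summation by parts and the Fej\'er--Jackson inequality
$\sum_{m=1}^n\sin(m\phi)/m>0$, valid for $0<\phi<\pi$, therefore give
$\Im P>0$. From now on, let $K\geq3L-1$.

\subsubsection*{Away from the point $-1$}
Put $\theta_2:=\pi-4\pi/(4L+2)$ if $L\leq4$, and $\theta_2:=7\pi/9$ if
$L\geq5$. Then $\theta_2<\sqrt6$, and $\sigma>1/3$ at $\theta_2$. On
$(0,\theta_2]$, the derivative of $\log|R|$ is at least
$\frac N2\cot\frac\theta2-2/\theta>0$. By \eqref{eq:crossR}, there is
thus no crossing in $(0,\theta_2]$ provided that $|B|<|A|$ at
$\theta_2$.

At $\theta_2$, Lemma~\ref{lem:spiral}(c) gives
$$
|B|\leq F(K):=\frac{|z|^{K+L}}{(K-1)(K-2)\cdots(K-L)}.
$$
The ratio $F(K+1)/F(K)=|z|(1-L/K)$ increases with $K$, so the maximum of
$F$ over a range of $K$ is attained at an endpoint. By
Lemma~\ref{lem:A}(a), $|A|$ is non-decreasing in $K$. For $L\leq4$,
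evaluation at the endpoints gives the following bounds.
$$
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{3L-1\leq K\leq4L+1}&\multicolumn{2}{c}{K=4L+2}\\
L&F\leq&|A|\geq&F\leq&|A|\geq\\ \hline
2&3.6&4.6&4.5&5.7\\
3&9.4&10.6&13.0&14.3\\
4&13.1&17.9&18.7&25.3
\end{array}
$$

For $L\geq5$ and $K\leq4L+1$, the function $F$ is increasing, so
$$
|B|\leq|z|^{5L+1}\frac{(3L)!}{(4L)!}.
$$
This bound is less than $7.2$ at $L=5$. Passing from $L$ to $L+1$
multiplies it by at most $|z|^5/(4L+4)<1$. On the other hand, $K\geq14$
gives $h_1>3.25$, so $|A|\geq1.49h_{L-2}\geq1.49h_1^3/6>8.5$. Since
$3\pi/4<\theta_2$, this also proves the last assertion of the lemma.

\subsubsection*{Near the point $-1$: at most four derivatives}
Let $M:=4L+2$ and $0<\phi\leq4\pi/M$, and put
$$
V_{k,j}(\phi):=\sum_{m=1}^k\binom km m^{-j}\sin(m\phi).
$$
Then $\Im P=V_{K,L}$, and
$$
V_{k,0}=|z|^k\sin\frac{k\phi}2,
\quad
V_{k,j}=\sum_{n=1}^k\frac{V_{n,j-1}}n.
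$$
The sequence $V_{1,0},\ldots,V_{M,0}$ begins with a block of positive
terms, and its remaining terms are non-positive. Weighted partial sums
inherit this pattern. Hence $V:=V_{M,L}>0$ implies $V_{K,L}>0$ for every
$K\leq M$. The same formulae give $V>0$ for $\phi\leq2\pi/M$. It remains
to prove that $V>0$ on $J:=[2\pi/M,4\pi/M]$.

Take $K=M$. Then $V''=-\Im A_{L-2}-\Im B_{L-2}$, and
$$
0\leq\Im A_{L-2}\leq\pi h_{L-3}<12.
$$
By Lemma~\ref{lem:spiral} (or directly, if $L=2$), $\beta_{L-2}$
increases with $\phi$ and stays in $[0,2\pi]$ on $J$. So there is a
$\phi_*\in J$ such that, within $J$, we have $V''\leq0$ to the left of
$\phi_*$ and $V''\geq-12$ to its right. Direct evaluation gives
$$
\begin{array}{cc|ccc}
(M,L)&\phi_0&V(\phi_0)&V'(\phi_0)&V''(\phi_0)\\ \hline
(10,2)&62^\circ&0.88&-1.10&168\\
(14,3)&47^\circ&1.11&-4.45&568\\
(18,4)&38^\circ&2.23&-7.33&1085
\end{array}
$$
where derivatives are taken in radians. Thus $\phi_0\geq\phi_*$, and on
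$[\phi_*,4\pi/M]$ we have
$$
V(\phi)\geq V(\phi_0)+V'(\phi_0)(\phi-\phi_0)-6(\phi-\phi_0)^2.
$$
In each case this concave quadratic exceeds $0.1$ at both ends of $J$.
Hence $V>0$ on $[\phi_*,4\pi/M]$. By concavity, $V>0$ on
$[2\pi/M,\phi_*]$ as well.

\subsubsection*{Near the point $-1$: five or more derivatives}
Let $K\leq4L$ and $0<\phi\leq2\pi/9$. We show that $\Re P>0$. Clearly,
$$
\Re P\geq h_L+\sum_{m=1}^3b_m\cos\frac{2m\pi}9-\sum_{m\geq4}b_m.
$$
For $(K,L)=(20,5)$, the numbers $h_5$, $b_2$, $b_3$ and
$\sum_{m\geq4}b_m$ are $16.454$, $5.938$, $4.691$ and $29.682$, and the
bound exceeds $0.7$. In the other cases we use
\begin{equation}\label{eq:crude}
\frac{\Re P}K\geq\frac{h_L}K+0.766-\sum_{m\geq3}\frac{b_m}K.
\end{equation}
Passing from $K-1$ to $K$ increases $h_L$ by $h_{L-1}/K\leq h_L/K$, both
evaluated at $K$. So $h_L/K$ is non-increasing in $K$, whereas $b_m/K$
is non-decreasing. It therefore suffices to check that the right-hand
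side of \eqref{eq:crude} is positive for $(19,5)$, and for $(4L,L)$ with
$L\geq6$. For $(19,5)$, we have $h_5>15.7$ and $\sum_{m\geq3}b_m<23.6$,
which is enough.

Put $\Sigma_L:=\sum_{m\geq3}\binom{4L}m m^{-L}$, so that
$\Sigma_5<34.38$. Vandermonde's identity gives
$$
\Sigma_{L+1}=\sum_{n\geq0}\binom{4L}n
\sum_{\substack{0\leq k\leq4\\ n+k\geq3}}\binom4k(n+k)^{-L-1}.
$$
For $k\geq1$ and $L\geq5$,
$$
\frac{n^L}{(n+k)^{L+1}}\leq\frac1k\,\frac{L^L}{(L+1)^{L+1}}<\frac{0.067}k.
$$
For $n\geq3$, the inner sum is thus at most
$(\frac13+0.067\cdot\frac{103}{12})n^{-L}<0.91n^{-L}$. The terms with
$n\leq2$ contribute at most
$$
\binom{4L}2\bigl(4\cdot3^{-L-1}+11\cdot4^{-L-1}\bigr)+(44L+5)3^{-L-1}<2.
$$
Hence $\Sigma_{L+1}\leq0.91\Sigma_L+2$, and $\Sigma_L<33.3$ for all
$L\geq6$. For $K=4L\geq24$, comparison with $(20,5)$ gives $h_L>16.4$.
Since $16.4+0.766\cdot24>33.3$, the proof is complete.
\end{proof}

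\section{Application to the maximal step number}\label{sec:barrier}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}\textup{(b)}]
Put $S(K):=K^{-1}\sum_{m=1}^Kb_m$. This increases with $K$, and $M_L$ is
the largest $K$ with $S(K)\leq5/2$. The bound on $\Sigma_L$ shows that
$S(4L)\to1$ as $L\to\infty$. For the central term we have
\begin{equation}\label{eq:central}
b_{\lfloor K/2\rfloor}\geq\frac{2^K}{K+1}\Bigl(\frac K2\Bigr)^{-L},
\end{equation}
so $S(L^2)\to\infty$. Thus $4L\leq M_L<L^2$ for large $L$. By part~(a),
we need only consider $4L<K\leq L^2+8$. All estimates below are uniform
in this range as $L\to\infty$.

\subsubsection*{The stable range}
Since $g(3/2)=O(K^{3/2})$, we have $\sum_{j\geq L/2}g_j=o(1)$. Also,
$g(1)=K$, and $e_n\to z$ uniformly in $\theta$. By \eqref{eq:mix},
\begin{equation}\label{eq:asym}
h_L=K+o(1),
\quad
A=Kz+o(K),
\quad
B=\sum_{m\geq2}b_me^{im\phi}+o(K).
\end{equation}
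Let $S(K)\leq5/2$. On $[3\pi/4,\pi]$ we have $|B|\leq(3/2+o(1))K$ and
$|z|>1.84$, so $|R|<1$ for large $L$. By \eqref{eq:mono}, $|R|<1$ on all
of $(0,\pi]$. There is no crossing, and the method is zero-stable.

\subsubsection*{Concentration of the coefficients}
Let $S(K)>5/2$, and put $m_0:=L/(2\log K)$. For $2\leq m\leq m_0$ we have
$b_m\leq(\sqrt e/2)^L$, so these terms sum to $o(1)$. Hence
$K\leq2^Km_0^{-L}$, and $K\geq(1-o(1))L\log_2L$.

Fix $\delta>0$. If $m>m_0$ and $|m/K-1/2|>\delta$, then
$\binom Km\leq2^Ke^{-2\delta^2K}$, and \eqref{eq:central} gives
$$
\frac{b_m}{b_{\lfloor K/2\rfloor}}
\leq(K+1)e^{-2\delta^2K}\Bigl(\frac{K\log K}L\Bigr)^L
=e^{-2\delta^2K+o(K)}.
$$
All but a proportion $o(1)$ of $\sum_{m\geq2}b_m$ therefore comes from
$m=K/2+o(K)$. Replacing $K$ with $K+1$ multiplies $b_m$ by
$(K+1)/(K+1-m)$. Consequently,
\begin{equation}\label{eq:conc}
\sum_{m\geq2}b_m=2^K\Bigl(\frac K2\Bigr)^{-L}e^{o(L)},
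\quad
S(K+1)-1\geq(2-o(1))\bigl(S(K)-1\bigr).
\end{equation}

\subsubsection*{The unstable range}
By \eqref{eq:conc}, $S(K)\geq7/2$ for $K\geq M_L+2$ and large $L$. For
such $K$, put $\theta_1:=\pi-5\pi/K$. On $[\theta_1,\pi]$,
\eqref{eq:asym} and the concentration just proved give
$$
B=K\bigl(S(K)-1\bigr)\bigl(e^{iK\phi/2}+o(1)\bigr),
\quad
A=2K+o(K).
$$
Hence $|R|>1$ there, and $\beta(\theta_1)-\beta(\pi)=5\pi/2+o(1)$.
Moreover,
$$
\dot\Phi(\theta_1)\geq\frac{5\pi}4-\frac2{\theta_1}-1>0,
$$
so $|R|$ increases strictly on $(0,\theta_1]$. The second case of
\eqref{eq:crit} applies, and the method is not zero-stable.

\subsubsection*{The size of the barrier}
Apply \eqref{eq:central} with $K=M_L$ and \eqref{eq:conc} with
$K=M_L+1$. Together they give
$$
\frac{M_L}L=\log_2M_L-1+o(1).
$$
Since $L\leq M_L\leq L^2$, it follows first that $M_L/L\asymp\log L$,
and then that $M_L/L\sim\log_2L$. Thus
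$\log_2M_L=\log_2L+\log_2\log_2L+o(1)$, and substitution completes the
proof.
\end{proof}

By Theorem~\ref{thm:main}, Theorem~\ref{thm:barrier} remains true with
stiff stability in place of zero-stability. Since the $(K,L)$ method has
order $K+L-1$, Brown's family thus contains stiffly stable
$L$-derivative methods of order $(1+o(1))L\log_2L$, and this growth rate
cannot be improved within the family.

\end{document}
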